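\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathsf B}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[The directed Talagrand inequality on product orders]{The directed Talagrand inequality on hypergrids and on arbitrary product orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
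Let $X=X_1\times\dots\times X_d$ be a product of finite partially ordered probability spaces, and let $\eps(f)$ be the distance from $f:X\to\{-1,1\}$ to the monotone functions. We prove that if $g_i$ is monotone in the $i$th variable for each $i$, then
\[
   \eps(f)\le 22\,\E\sqrt{\#\{i:g_i(x)\ne f(x)\}}.
\]
On the hypergrid $[n]^d$ this removes the factor $\log n$ from the robust directed Talagrand inequality of Black, Chakrabarty and Seshadhri. We also prove the comparison with tracker functions that they left open. The proof uses the Beckmann boundary of Ivanisvili, Xie and Zhang: sorting $f$ and the $g_i$ together produces an admissible vector field on an auxiliary discrete cube. The inequality extends to real-valued functions and to all product measures on $\R^d$. As an application, monotonicity on a product of $d$ arbitrary posets of bounded size can be tested with $\widetilde O(\sqrt d)$ queries.
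\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_d$ be finite posets with probability measures $\mu_1,\dots,\mu_d$. Give $X=X_1\times\dots\times X_d$ the product order and the product measure $\mu$. The distance to monotonicity of $f:X\to\R$ is
\[
   \eps(f)=\min\{\mu(f\ne h):h\text{ is nondecreasing}\}.
\]
An \emph{$i$-violation} of $f$ is a pair $x<y$, differing only in coordinate $i$, with $f(x)>f(y)$. A \emph{coloring} $\chi$ assigns every such pair to one of its two points, and the colored thresholded influence is
\[
   \Phi_{f,\chi}(x)=\#\{i:\text{some $i$-violation is assigned to }x\}.
\]

Suppose first that $f$ is Boolean and that $X$ is the discrete cube with the uniform measure. Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS} proved a directed Poincar\'e inequality, and Chakrabarty and Seshadhri \cite{CS} proved a directed Margulis inequality. Khot, Minzer and Safra \cite{KMS} then found the directed analogue of Talagrand's isoperimetric inequality \cite{Tal}: for every coloring,
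\begin{equation}\label{eq:KMS}
   \E\sqrt{\Phi_{f,\chi}(x)}\gtrsim\eps(f).
\end{equation}
Their version lost a logarithmic factor, which was removed by Pallavoor, Raskhodnikova and Waingarten \cite{PRW}. The freedom to choose $\chi$ is what makes \eqref{eq:KMS} yield a monotonicity tester with $\widetilde O(\sqrt d)$ queries.

For the hypergrid $[n]^d$, Black, Chakrabarty and Seshadhri \cite{BCS} proved
\begin{equation}\label{eq:BCS}
   \E\sqrt{\Phi_{f,\chi}(x)}\gtrsim\frac{\eps(f)}{\log n}.
\end{equation}
This inequality underlies their $d^{1/2+o(1)}$-query tester \cite{BCS2}. Its proof compares $f$ with a family of \emph{tracker functions} on a discrete cube. The comparison, labeled (H1) in \cite{BCS}, is established there only for semisorted functions, and the authors state that they do not know whether it holds in general. Reducing to the semisorted case is what costs the factor $\log n$.

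To our knowledge, \eqref{eq:BCS} has not been improved. Domain reduction \cite{BCS0} trades $\log n$ for $\log(d/\eps(f))$, and the embeddings of Braverman, Khot, Kindler and Minzer \cite{BKKM} also lose a factor that grows with $n$. Other extensions of \eqref{eq:KMS} concern real-valued functions on the cube \cite{BKR,CCRSW}, while the directed Poincar\'e inequalities of Ferreira Pinto \cite{FP1,FP2} concern gradients on $[0,1]^d$. For general posets $X_i$, the closest result we know is the reduction to lines of Halevy and Kushilevitz \cite{HK}, which is of Poincar\'e type.

We show that the logarithm can be removed, and that neither the total order on the factors nor the uniform measure is needed. Call a function \emph{$i$-monotone} if it is nondecreasing in the $i$th variable, and put
\begin{equation}\label{eq:T}
   \T(f)=\min_{g_1,\dots,g_d}\E\sqrt{\#\{i:g_i(x)\ne f(x)\}},
\end{equation}
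where each $g_i$ ranges over the $i$-monotone functions. Thus $g_i$ repairs $f$ in direction $i$ alone, and no consistency between the repairs is required. We will see that $\T(f)=\min_\chi\E\sqrt{\Phi_{f,\chi}}$.

\begin{theorem}[Directed Talagrand inequality]\label{thm:main}
For every product $X$ of finite posets, every product probability measure on $X$, and every $f:X\to\{-1,1\}$,
\begin{equation}\label{eq:main}
   \eps(f)\le22\,\T(f).
\end{equation}
\end{theorem}

The argument rests on an idea of Ivanisvili, Xie and Zhang \cite{IXZ}. They replace the colorings of the sensitive edges of a function $F$ on the discrete cube by all vector fields $V$ with $\divg V=LF$. Testing this equation against the heat semigroup gives
\[
   \Var(F)\le\pi\,\E\|V\|_2.
\]
One therefore never has to locate the sensitive edges. It is enough to write down a field with the right divergence.

Here such a field is supplied by the repairs. Let $S_i$ sort along the lines in direction $i$. For $\omega\in\{-1,1\}^d$, let $S_\omega$ apply, in a fixed order, those $S_i$ with $\omega_i=1$. The tracker of a point $x$ is $F_x(\omega)=S_\omega f(x)$. Since $g_i$ is already $i$-monotone, $S_\omega g_i$ does not depend on $\omega_i$. Hence
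\[
   V_{x,i}(\omega)=\tfrac12\bigl(S_\omega f(x)-S_\omega g_i(x)\bigr)
   \qquad\text{satisfies}\qquad
   \divg V_x=LF_x.
\]
A two-point inequality shows that, on average over $x$, the cost of this field is at most the expectation in \eqref{eq:T}. These facts are proved in Section~\ref{sec:sorting}. Section~\ref{sec:proof} completes the proof with a version of the telescoping argument of \cite{KMS,PRW}. The trackers are taken from \cite{BCS} and the sorting operators from \cite{GGLRS,DGLRRS}; the new ingredient is the field $V_x$.

Because the constant in \eqref{eq:main} is universal, the inequality passes to limits. In Section~\ref{sec:extensions} we extend it to arbitrary product measures on $\R^d$. We also extend it to real-valued functions, using the decomposition theorem of Black, Kalemaj and Raskhodnikova \cite{BKR}.

Section~\ref{sec:testing} gives an algorithmic consequence. Testers that examine one line at a time need a number of queries at least linear in $d$, and we know of no earlier sublinear tester for general factors.

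\begin{theorem}[Testing on product orders]\label{thm:tester}
Let $X_1,\dots,X_d$ be arbitrary posets with at most $m$ elements each, equipped with the uniform measures, and let $0<\eta<1$. There is a nonadaptive algorithm making
\[
   O\!\left(\frac{m^2\sqrt d}{\eta^2}\log^3\frac{2dm}{\eta}\right)
\]
queries to $f:X\to\{-1,1\}$ that always accepts a monotone $f$ and rejects with probability at least $2/3$ if $\eps(f)\ge\eta$.
\end{theorem}

The power of $d$ is optimal for such testers already on the cube \cite{FLNRRS}. For chains, better dependence on $m$ is known \cite{BCS,BCS2}. Finally, Section~\ref{sec:semisorting} proves (H1) for all Boolean functions.

\section{Notation and line-local boundary functionals}\label{sec:notation}

An \emph{$i$-line} is a subset of $X$ obtained by fixing all coordinates except the $i$th. A function is monotone if and only if it is $i$-monotone for every $i$. We write $\dist(f,h)=\mu(f\ne h)$ and $[d]=\{1,\dots,d\}$. Boolean functions take values in $\{-1,1\}$, and $a\gtrsim b$ means that $a\ge cb$ for a universal $c>0$.

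\subsection{Repairs, covers and colorings}
A set $K\subseteq X$ is an \emph{$i$-cover} for $f$ if it contains a point of every $i$-violation.

\begin{lemma}[Covers]\label{lem:cover}
A set $K$ is an $i$-cover for $f:X\to\R$ if and only if some $i$-monotone function $g$ agrees with $f$ outside $K$. In that case $g$ can be chosen with values in $f(X)$.
\end{lemma}

\begin{proof}
If $g$ exists, no $i$-violation of $f$ has both points outside $K$. Conversely, let $K$ be an $i$-cover. Define $g(x)$ as the maximum of $f(y)$ over the points $y\notin K$ with $y\le x$ on the $i$-line through $x$, and put $g(x)=\min f$ if there is no such point. This function is $i$-monotone. If $x\notin K$, the maximum is attained at $y=x$, because $K$ is a cover.
\end{proof}

\begin{proposition}[Equivalent forms]\label{prop:forms}
For every $f:X\to\R$,
\begin{equation}\label{eq:forms}
   \T(f)=\min_{K_1,\dots,K_d}\E\sqrt{\#\{i:x\in K_i\}}
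        =\min_\chi\E\sqrt{\Phi_{f,\chi}(x)},
\end{equation}
where $K_i$ ranges over the $i$-covers. If $f$ is Boolean, the minimum in \eqref{eq:T} is attained by Boolean functions $g_i$.
\end{proposition}

\begin{proof}
The first equality and the last assertion follow from Lemma~\ref{lem:cover}. Given $\chi$, the points to which some $i$-violation is assigned form an $i$-cover $K_i$, and $\Phi_{f,\chi}(x)=\#\{i:x\in K_i\}$. Given covers $K_i$, assign each $i$-violation to one of its points in $K_i$. Then $\Phi_{f,\chi}(x)\le\#\{i:x\in K_i\}$.
\end{proof}

In \cite{BCS} a coloring gives each aligned pair one of two colors, and a violation is charged to the point at which $f$ equals that color. For Boolean $f$ this agrees with our definition.

\subsection{The Beckmann boundary}
For a finite set $J$, let $\Omega_J=\{-1,1\}^J$ carry the uniform measure. Write $\omega^{\oplus i}$ for $\omega$ with its $i$th coordinate reversed. For $F:\Omega_J\to\R$ and $V:\Omega_J\to\R^J$, put
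\[
   D_iF(\omega)=\frac{F(\omega)-F(\omega^{\oplus i})}2,
   \qquad LF=\sum_{i\in J}D_iF,
   \qquad \divg V=2\sum_{i\in J}D_iV_i.
\]
Following \cite{IXZ}, define
\[
   \B(F)=\inf\{\E\|V(\omega)\|_2:\divg V=LF\}.
\]
We need the limiting case $t\to\infty$ of \cite[Theorem~3.2]{IXZ}. Its proof is included in Appendix~\ref{app:standard}.

\begin{theorem}[Ivanisvili--Xie--Zhang]\label{thm:IXZ}
If $F:\Omega_J\to[-1,1]$, then $\Var(F)\le\pi\,\B(F)$.
\end{theorem}

\section{The sorting--Beckmann inequality}\label{sec:sorting}

In this section $\mu$ is uniform and all functions on $X$ are Boolean.

For $a<b$ in $X_i$, the \emph{comparator} $C^i_{a,b}$ acts on a function as follows. On every $i$-line it takes the two values at $a$ and $b$, places the smaller at $a$ and the larger at $b$, and changes nothing else. A \emph{network} is a finite composition of comparators. For chains, the next lemma describes the sorting operator of \cite{DGLRRS}.

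\begin{lemma}[Sorting]\label{lem:sort}
For each $i$ there is a network $S_i$ such that, for every $h$:
\begin{enumerate}
\item[(i)] $S_ih$ is $i$-monotone;
\item[(ii)] if $h$ is $i$-monotone, then $S_ih=h$;
\item[(iii)] if $h$ is $j$-monotone for some $j\ne i$, then so is $S_ih$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the composition of all the comparators $C^i_{a,b}$, in any order, and let $S_i$ be the $2^{|X_i|}$-fold iterate of $C$. Every comparator in direction $i$ fixes an $i$-monotone function, which gives (ii).

Choose a strictly increasing $w:X_i\to\R$ and consider the sum $\sum_aw(a)h(a)$ along one $i$-line. A comparator either fixes the values on this line or strictly increases the sum. If $h$ is not monotone on the line, at least one comparator in $C$ acts nontrivially, so $C$ strictly increases the sum. There are only $2^{|X_i|}$ Boolean functions on the line, and (i) follows.

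For (iii), regard the slices $h|_{x_i=a}$ as functions of the remaining variables. A comparator replaces two slices by their pointwise minimum and maximum. Both operations preserve $j$-monotonicity.
\end{proof}

\begin{lemma}[Simultaneous contraction]\label{lem:contraction}
For every network $S$, every function $f$ and every finite family of functions $(g_i)_{i\in J}$,
\begin{equation}\label{eq:contraction}
   \E\sqrt{\#\{i\in J:Sg_i(x)\ne Sf(x)\}}
   \le
   \E\sqrt{\#\{i\in J:g_i(x)\ne f(x)\}}.
\end{equation}
In particular, $\dist(Sf,Sg)\le\dist(f,g)$ for all $f,g$.
\end{lemma}

\begin{proof}
It suffices to consider one comparator and one pair $x<y$ on which it acts. Let $A(z)$ be the set of $i\in J$ with $g_i(z)\ne f(z)$, and let $A'(z)$ be the same set after the comparator has been applied to $f$ and to every $g_i$. Since $x$ and $y$ have equal measure, we need to show that
\begin{equation}\label{eq:two-point}
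   \sqrt{|A'(x)|}+\sqrt{|A'(y)|}\le\sqrt{|A(x)|}+\sqrt{|A(y)|}.
\end{equation}

Suppose $f(x)=f(y)=-1$. These two values do not change, while $g_i(x)$ and $g_i(y)$ are replaced by their minimum and maximum. Therefore
\[
   A'(x)=A(x)\cap A(y),\qquad A'(y)=A(x)\cup A(y).
\]
The sum of the two cardinalities is unchanged, and the smaller one does not increase. Thus \eqref{eq:two-point} follows from concavity of the square root. If $f(x)=f(y)=1$, the same argument applies with the intersection and union interchanged.

Suppose now that $f(x)\ne f(y)$, and write $\{x,y\}=\{u,v\}$ with $f(u)=-1$ and $f(v)=1$. The new values of $f$ are $-1$ at $x$ and $1$ at $y$. If $i\in A'(x)$, then $g_i(x)=g_i(y)=1$, so $i\in A(u)$. If $i\in A'(y)$, then $g_i(x)=g_i(y)=-1$, so $i\in A(v)$. Hence $A'(x)\subseteq A(u)$ and $A'(y)\subseteq A(v)$, and \eqref{eq:two-point} holds again.

The last assertion is the case $|J|=1$.
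\end{proof}

Fix $J\subseteq[d]$ and a linear order on $J$. For $\omega\in\Omega_J$, let $S_\omega$ apply the networks $S_i$ with $\omega_i=1$ in that order. By Lemma~\ref{lem:sort}, $S_\omega h$ is $i$-monotone whenever $\omega_i=1$. Consequently
\begin{equation}\label{eq:idempotent}
   S_\omega S_\omega h=S_\omega h.
\end{equation}
For $x\in X$, the tracker of $f$ at $x$ is the Boolean function
\[
   F_x:\Omega_J\to\{-1,1\},\qquad F_x(\omega)=S_\omega f(x).
\]

\begin{theorem}[Sorting--Beckmann inequality]\label{thm:tracker}
Let $g_i$ be $i$-monotone for each $i\in J$, and put $N_J(x)=\#\{i\in J:g_i(x)\ne f(x)\}$. For every linear order on $J$,
\[
   \E_x\,\B(F_x)\le\E_x\sqrt{N_J(x)}.
\]
\end{theorem}

\begin{proof}
Set $G_{x,i}(\omega)=S_\omega g_i(x)$. By Lemma~\ref{lem:sort}(iii), the networks that precede $i$ in the order keep $g_i$ $i$-monotone. By Lemma~\ref{lem:sort}(ii), it then makes no difference whether $S_i$ is applied. Thus
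\begin{equation}\label{eq:independent}
   D_iG_{x,i}=0.
\end{equation}
Define a vector field on $\Omega_J$ by
\begin{equation}\label{eq:field}
   V_{x,i}=\tfrac12(F_x-G_{x,i}),\qquad i\in J.
\end{equation}
Then \eqref{eq:independent} gives
\[
   \divg V_x=\sum_{i\in J}D_i(F_x-G_{x,i})=LF_x,
\]
so $\B(F_x)\le\E_\omega\|V_x(\omega)\|_2$. Moreover,
\[
   \|V_x(\omega)\|_2^2=\#\{i\in J:S_\omega g_i(x)\ne S_\omega f(x)\}.
\]
For each fixed $\omega$, Lemma~\ref{lem:contraction} with $S=S_\omega$ therefore yields
\begin{equation}\label{eq:cost}
   \E_x\|V_x(\omega)\|_2\le\E_x\sqrt{N_J(x)}.
\end{equation}
Averaging over $\omega$ finishes the proof.
\end{proof}

\begin{corollary}[Sorting the second half]\label{cor:half}
Under the same assumptions,
\[
   \E_\omega\dist(S_{-\omega}S_\omega f,\,S_\omega f)\le2\pi\,\E_x\sqrt{N_J(x)}.
\]
\end{corollary}

\begin{proof}
By the triangle inequality, \eqref{eq:idempotent} and Lemma~\ref{lem:contraction},
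\begin{align*}
   \dist(S_{-\omega}S_\omega f,S_\omega f)
   &\le\dist(S_{-\omega}S_\omega f,S_{-\omega}S_{-\omega}f)
      +\dist(S_{-\omega}f,S_\omega f)\\
   &\le2\dist(S_\omega f,S_{-\omega}f).
\end{align*}
For fixed $x$, the odd part $\frac12(F_x(\omega)-F_x(-\omega))$ is orthogonal to the even part and has mean zero. Hence
\[
   \Pr_\omega[F_x(\omega)\ne F_x(-\omega)]
   =\E_\omega\left(\frac{F_x(\omega)-F_x(-\omega)}2\right)^2
   \le\Var(F_x).
\]
Now average over $x$ and apply Theorems~\ref{thm:IXZ} and~\ref{thm:tracker}.
\end{proof}

\section{Proof of the directed Talagrand inequality}\label{sec:proof}

We first remove the weights.

\begin{lemma}[Reduction to uniform measures]\label{lem:uniform}
Fix $Y\subseteq\R$ and $C>0$. Suppose that $\eps(f)\le C\,\T(f)$ for every $Y$-valued function on every product of finite posets with the uniform measure. Then the same holds for every product probability measure.
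\end{lemma}

\begin{proof}
For fixed $f$, each of $\eps(f)$ and $\T(f)$ is a minimum of finitely many linear functions of $\mu$. By continuity, we may assume that there is an integer $M$ for which all the numbers $M\mu_i(a)$ are positive integers. Put
\[
   \widetilde X_i=\{(a,k):a\in X_i,\ 1\le k\le M\mu_i(a)\},
\]
and declare $(a,k)<(b,l)$ exactly when $a<b$. The projection $p:\widetilde X\to X$ sends the uniform measure to $\mu$. If $g_i$ is $i$-monotone, then so is $g_i\circ p$. Therefore $\T(f\circ p)\le\T(f)$.

Let $h$ be a monotone function on $\widetilde X$ closest to $f\circ p$. For every $i$ and $a\in X_i$, choose a point $s_i(a)=(a,k)$ with $k$ uniform, all choices being independent. The map $s=(s_1,\dots,s_d):X\to\widetilde X$ is order preserving, so $h\circ s$ is monotone. Also $\E_s\dist(f,h\circ s)=\dist(f\circ p,h)$. It follows that
\[
   \eps(f)\le\eps(f\circ p)\le C\,\T(f\circ p)\le C\,\T(f).\qedhere
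\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:uniform} we may take $\mu$ uniform. Choose Boolean functions $g_i$ attaining the minimum in \eqref{eq:T}, and define $N_J$ as in Theorem~\ref{thm:tracker}. Thus $\E\sqrt{N_{[d]}}=\T(f)$.

Let $\xi_1,\dots,\xi_d$ be independent and uniform on $(0,1]$. Let $f_t$ be obtained from $f$ by applying the networks $S_i$ with $\xi_i\le t$, in increasing order of $\xi_i$. Then $f_1$ is monotone, and $f_t=f$ for $t<\min_i\xi_i$. Hence
\begin{equation}\label{eq:telescope}
   \eps(f)\le\E\dist(f,f_1)\le\sum_{k\ge0}\E\dist(f_{2^{-k}},f_{2^{-k-1}}).
\end{equation}

Fix $t\in(0,1]$ and put $J=\{i:\xi_i\le t\}$. For $i\in J$, define
\[
   (\omega_i,\xi_i')=
   \begin{cases}
      (1,\ \xi_i),&\xi_i\le t/2,\\
      (-1,\ \xi_i-t/2),&t/2<\xi_i\le t.
   \end{cases}
\]
Conditionally on $J$ and on $(\xi_i')_{i\in J}$, the point $\omega$ is uniform in $\Omega_J$. Order $J$ according to the numbers $\xi_i'$, which are almost surely distinct. With this order,
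\[
   f_{t/2}=S_\omega f,\qquad f_t=S_{-\omega}S_\omega f.
\]
Apply Corollary~\ref{cor:half} conditionally, and then Jensen's inequality in $J$. Since each index belongs to $J$ with probability $t$, we obtain
\[
   \E\dist(f_t,f_{t/2})
   \le2\pi\,\E_x\E_J\sqrt{N_J(x)}
   \le2\pi\,\E_x\sqrt{t\,N_{[d]}(x)}
   =2\pi\sqrt t\;\T(f).
\]
Substitution in \eqref{eq:telescope} gives
\[
   \eps(f)\le2\pi\sum_{k\ge0}2^{-k/2}\,\T(f)=2\pi(2+\sqrt2)\,\T(f)\le22\,\T(f).\qedhere
\]
\end{proof}

\begin{corollary}[The hypergrid inequality]\label{cor:grid}
For all $n$ and $d$, every Boolean function $f$ on $[n]^d$ and every coloring $\chi$,
\[
   \E\sqrt{\Phi_{f,\chi}(x)}\ge\frac{\eps(f)}{22}.
\]
This holds for the uniform measure and for every other product measure.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:forms}.
\end{proof}

\section{Extensions and comparison examples}\label{sec:extensions}

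\subsection{Real-valued functions}
For a directed acyclic graph $\mathcal G$, order the vertices by reachability and give them the uniform measure. An edge $(x,y)$ is \emph{violated} by $f$ if $f(x)>f(y)$. We use the Boolean decomposition theorem of \cite{BKR}.

\begin{theorem}[Black--Kalemaj--Raskhodnikova]\label{thm:BKR}
Let $f$ be a real-valued function on the vertices of $\mathcal G$ that is not monotone. There are Boolean functions $f_1,\dots,f_k$ and pairwise disjoint vertex sets $W_1,\dots,W_k$ such that $\eps(f)\le2\sum_l\eps(f_l)$, and such that every edge violated by $f_l$ is violated by $f$ and has both ends in $W_l$.
\end{theorem}

\begin{corollary}[Arbitrary range]\label{cor:range}
For every product of finite posets, every product probability measure and every $f:X\to\R$,
\[
   \eps(f)\le44\,\T(f).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:uniform}, assume that $\mu$ is uniform. We may also assume that $f$ is not monotone. Apply Theorem~\ref{thm:BKR} to the graph on $X$ whose edges are the pairs $x<y$ differing in one coordinate. Reachability in this graph is the product order. Let $K_1,\dots,K_d$ be optimal covers for $f$ in \eqref{eq:forms}. Then $K_i\cap W_l$ is an $i$-cover for $f_l$. Since the $W_l$ are disjoint,
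\[
   \sum_l\T(f_l)\le\sum_l\E\Bigl[\1_{W_l}(x)\sqrt{\#\{i:x\in K_i\}}\Bigr]\le\T(f).
\]
It remains to apply Theorem~\ref{thm:main} to each $f_l$.
\end{proof}

\subsection{Product measures on Euclidean space}
The next statement covers, for instance, Gaussian space and the solid cube. It does not follow from \eqref{eq:BCS}, whose right-hand side tends to zero as the grid is refined.

\begin{corollary}[Continuous spaces]\label{cor:continuous}
Let $\mu$ be a product of Borel probability measures on $\R$. Let $f,g_1,\dots,g_d:\R^d\to\{-1,1\}$ be Borel functions, with $g_i$ nondecreasing in the $i$th variable. Then
\[
   \inf_h\mu(f\ne h)\le22\int\sqrt{\#\{i:g_i(x)\ne f(x)\}}\dd\mu(x),
\]
where the infimum is over the monotone Boolean Borel functions on $\R^d$.
\end{corollary}

\begin{proof}
Take successively finer partitions of $\R$ into finitely many intervals, which together generate the Borel sets. Let $\mathcal F_k$ be the $\sigma$-field on $\R^d$ generated by products of intervals from the $k$th partition. With $\sgn0=1$, put
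\[
   f^k=\sgn\E[f\mid\mathcal F_k],\qquad g_i^k=\sgn\E[g_i\mid\mathcal F_k].
\]
The cells of positive measure form a finite product of chains with a product measure. On it $g_i^k$ is $i$-monotone, because $\mu$ is a product.

Theorem~\ref{thm:main} provides a monotone function $h^k$ on these cells, which we may take to be Boolean, with
\[
   \mu(f^k\ne h^k)\le22\int\sqrt{\#\{i:g_i^k\ne f^k\}}\dd\mu.
\]
Extend $h^k$ to a null cell by giving it the value $1$ exactly when that cell lies above a cell of positive measure with value $1$. The extension is monotone on $\R^d$. By martingale convergence, $f^k\to f$ and $g_i^k\to g_i$ almost everywhere. The claim follows by dominated convergence.
\end{proof}

\subsection{Sharpness}
For $d=1$ we have $\T(f)=\eps(f)$. Thus \eqref{eq:main} is optimal up to the value of the constant, which we have not tried to optimize. On the chain $[n]$, the function equal to $1$ only at the first point has $\T(f)=\eps(f)=1/n$. Hence no factor such as $\sqrt{\log(1/\eps(f))}$ can be gained, in contrast with the undirected inequality of \cite{Tal}.

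The square root cannot be replaced by a smaller power. Let $d$ be odd and let $f$ be the negative of majority on $\{-1,1\}^d$. By Harris's inequality, $\E[fh]\le0$ for every monotone Boolean $h$, so $\eps(f)\ge1/2$. Assign each violation to its lower point. Then $\Phi_{f,\chi}$ equals $(d+1)/2$ on one middle layer and vanishes elsewhere. Therefore $\E\,\Phi_{f,\chi}^{\alpha}\asymp d^{\alpha-1/2}$, which tends to zero for $0<\alpha<1/2$.

\section{Testing monotonicity on product orders}\label{sec:testing}

All measures in this section are uniform. We reduce to random discrete cubes inside $X$, as is done for hypergrids in \cite{BCS}, and then use the path tester of \cite{KMS}. The cubes need not inherit the distance to monotonicity, so the analysis is carried out in terms of $\T$.

\subsection{Random subcubes}
Label each $X_i$ injectively by elements of $\mathbb Z/m\mathbb Z$, and let the \emph{class} of a comparable pair be the sum of its two labels. The pairs of a given class form a matching.

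Given $c\in(\mathbb Z/m\mathbb Z)^d$ and $z\in X$, let $z_i^{-1}<z_i^{1}$ be the pair of class $c_i$ containing $z_i$. If there is no such pair, put $z_i^{-1}=z_i^{1}=z_i$. Define
\[
   h_{c,z}(u)=f(z_1^{u_1},\dots,z_d^{u_d}),\qquad u\in\{-1,1\}^d.
\]
The map $u\mapsto(z_i^{u_i})_i$ is order preserving. For fixed $c$, its images partition $X$ into cubes as $z$ varies.

\begin{lemma}[Boundary of a random subcube]\label{lem:subcube}
For independent uniform $c$ and $z$,
\[
   \T(f)\le2m\,\E_{c,z}\T(h_{c,z}).
\]
\end{lemma}

\begin{proof}
Fix $c$ and choose optimal covers for the restriction of $f$ to each cube $Q$ of the partition. Let $K_i^c$ be the union of the covers in direction $i$. If $z\in Q$, then $h_{c,z}$ is $f|_Q$ with some irrelevant variables added. Fixing these variables at their most favorable values shows that $\T(f|_Q)\le\T(h_{c,z})$. Thus
\begin{equation}\label{eq:subcube}
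   \E_x\sqrt{\#\{i:x\in K_i^c\}}\le\E_z\T(h_{c,z}).
\end{equation}

Put $K_i=\{x:\Pr_c[x\in K_i^c]\ge1/(2m)\}$. An $i$-violation has class $c_i$ with probability $1/m$, and in that event one of its two points lies in $K_i^c$. Hence $K_i$ is an $i$-cover. By convexity of the Euclidean norm,
\[
   \sqrt{\#\{i:x\in K_i\}}
   \le2m\bigl\|(\E_c\1_{K_i^c}(x))_{i}\bigr\|_2
   \le2m\,\E_c\sqrt{\#\{i:x\in K_i^c\}}.
\]
Average over $x$ and use \eqref{eq:forms} and \eqref{eq:subcube}.
\end{proof}

\subsection{The path test}
Let $h$ be Boolean on $\{-1,1\}^d$ and let $0<\delta\le1$. The \emph{upward $\delta$-test} chooses a uniform point $u$ and a set $R\subseteq[d]$ containing each index independently with probability $\delta$. It forms $u^R$ by setting the coordinates in $R$ to $1$, and rejects if $h(u)>h(u^R)$. The \emph{downward $\delta$-test} is the upward test applied to $u\mapsto-h(-u)$. The following analysis adapts the degree and persistence argument of \cite{KMS}.

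\begin{lemma}[Rejection probability]\label{lem:path}
Let $\tau=\T(h)>0$ and $\ell=\log_2(2d)$. There is a power of two $\delta$ with $\min(\tau,1)/(192\ell d)\le\delta\le1$ for which one of the two $\delta$-tests rejects with probability at least
\[
   \frac{\min(\tau,\tau^2)}{2304\,\ell^2\sqrt d}.
\]
\end{lemma}

\begin{proof}
Consider the graph of violated edges. As long as edges remain, take a vertex of largest degree, assign its remaining edges to it, and delete those edges. If $a(u)$ edges are assigned to $u$, then $\tau\le\E\sqrt{a(u)}$ by \eqref{eq:forms}. Hence there are a power of two $k\le d$ and a sign $b$ such that the set
\[
   U=\{u:k\le a(u)<2k,\ h(u)=b\}
\]
has measure $\sigma$ satisfying
\begin{equation}\label{eq:sigma}
   \sigma\sqrt k\ge\frac{\tau}{3\ell}.
\end{equation}
When the first vertex of $U$ was taken, all degrees were below $2k$, and all edges eventually assigned to $U$ were still present. Thus every vertex meets fewer than $2k$ of these edges.

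Replacing $h(u)$ by $-h(-u)$ if necessary, assume that $b=1$. Then the assigned edges go upward from $U$. For each $u\in U$, retain exactly $k$ of them, and let $I(u)$ be the set of their directions. Choose a power of two $\delta$ with
\[
   \frac{\delta_0}2<\delta\le\delta_0,
   \qquad
   \delta_0=\min\left\{\frac{\sigma}{32\sqrt d},\frac1{4k}\right\}.
\]
By \eqref{eq:sigma} and $k\le d$, it lies in the stated range. Let $r$ be the rejection probability of the upward $\delta$-test. We claim that
\begin{equation}\label{eq:r}
   r\ge\min\left\{\frac\sigma{64},\frac{k\sigma\delta}4\right\}.
\end{equation}

Suppose that $r<\sigma/64$, and put $q(v)=\Pr_R[h(v^R)\ne h(v)]$. The point $u^R$ has density $\prod_i(1+\delta v_i)$ at $v$. By Cauchy--Schwarz, its total variation distance from the uniform measure is at most $\frac12\sqrt{(1+\delta^2)^d-1}\le\delta\sqrt d$. Therefore
\[
   \E q=2r+\Pr[h(u^R)=1]-\Pr[h(u)=1]\le2r+\delta\sqrt d\le\frac\sigma{16}.
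\]
So the set $\{q>1/4\}$ has measure at most $\sigma/4$. It meets at most $2^dk\sigma/2$ of the $2^dk\sigma$ retained edges.

Let $(u,v)$ be one of the other retained edges, with $u\in U$ and direction $i$. Then $h(v)=-1$ and $q(v)\le1/4$. If $i\in R$, then $u^R=v^R$, and $v^R$ does not depend on whether $i\in R$. Consequently,
\[
   \Pr_R\bigl[R\cap I(u)=\{i\},\ h(u^R)=-1\bigr]
   \ge\delta\left(1-k\delta-\frac14\right)\ge\frac\delta2.
\]
For fixed $u$ these events are disjoint, and each of them causes rejection. Summing over the edges gives $r\ge k\sigma\delta/4$, which proves \eqref{eq:r}.

Finally, $\delta>\delta_0/2$ and \eqref{eq:r} imply
\[
   r\ge\min\left\{\frac\sigma{64},\frac{k\sigma^2}{256\sqrt d}\right\}.
\]
By \eqref{eq:sigma}, we have $\sigma\ge\tau/(3\ell\sqrt d)$ and $k\sigma^2\ge\tau^2/(9\ell^2)$. This gives the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
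Put $\tau_0=\eta/(88m)$. In one round, choose $c$ and $z$ uniformly, choose $\delta$ uniformly among the powers of two in $[\tau_0/(192\ell d),1]$, and run the upward or the downward $\delta$-test on $h_{c,z}$, each with probability $1/2$. A round makes two queries, at comparable points of $X$, and never rejects a monotone function.

Suppose that $\eps(f)\ge\eta$, and write $\tau=\T(h_{c,z})$. Theorem~\ref{thm:main} and Lemma~\ref{lem:subcube} give $\E\tau\ge2\tau_0$. Since $\tau_0\le1$,
\[
   \E\bigl[\min(\tau,\tau^2)\1_{\{\tau\ge\tau_0\}}\bigr]
   \ge\tau_0\,\E\bigl[\tau\1_{\{\tau\ge\tau_0\}}\bigr]\ge\tau_0^2.
\]
There are $O(\log(2dm/\eta))$ choices of $\delta$. By Lemma~\ref{lem:path}, one round rejects with probability
\[
   \gtrsim\frac{\eta^2}{m^2\sqrt d\,\log^3(2dm/\eta)}.
\]
Independent repetition of the round proves the theorem.
\end{proof}

\section{Relation to semisorting}\label{sec:semisorting}

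On $[n]^d$, the network $S_i$ permutes the values on each $i$-line and leaves them in increasing order. It is therefore the usual sorting operator. With $J=[d]$ in its natural order, the functions $F_x$ are exactly the trackers of \cite{BCS}.

The proof of \eqref{eq:BCS} follows a coloring of the violations through successive sorts, recoloring along the way. Its aim is to color the sensitive edges of the trackers at no greater cost. This is the comparison (H1), proved in \cite{BCS} when $f$ is already sorted on both halves of every line. The field \eqref{eq:field} gives it for every $f$, with constant one.

\begin{proposition}[The tracker comparison]\label{prop:H1}
Let $f$ be Boolean on $[n]^d$, with the uniform measure, and let $\chi$ be a coloring. For each $x$, the sensitive edges of $F_x$ can be assigned to their endpoints so that the number $I_x(\omega)$ of edges assigned to $\omega$ satisfies
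\[
   \E_x\E_\omega\sqrt{I_x(\omega)}\le\E_x\sqrt{\Phi_{f,\chi}(x)}.
\]
\end{proposition}

\begin{proof}
Take Boolean functions $g_i$ attaining $\T(f)$, and form the field \eqref{eq:field}. Consider an edge $\{\omega,\omega^{\oplus i}\}$ on which $F_x$ changes. By \eqref{eq:independent}, $G_{x,i}$ is constant on this edge, so it differs from $F_x$ at exactly one endpoint. Assign the edge to that endpoint. Then $I_x(\omega)\le\|V_x(\omega)\|_2^2$, and the result follows from \eqref{eq:cost} and \eqref{eq:forms}.
\end{proof}

In particular, the undirected colored inequality of \cite{KMS} could be used in place of Theorem~\ref{thm:IXZ}, with a different constant. The Beckmann formulation is nevertheless what makes the comparison simple. The field $V_x$ may be nonzero on edges where $F_x$ does not change, and its definition makes no reference to which edges are sensitive. Its divergence is correct for an algebraic reason, and its cost is controlled one comparator at a time. Neither step depends on the length of the network that sorts a line. This is why the size and the shape of the factors do not appear in Theorem~\ref{thm:main}.

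\appendix

\section{Standard analytic ingredients}\label{app:standard}

The following argument is that of \cite[Section~3]{IXZ}. It uses the derivative formula of Ivanisvili, van Handel and Volberg \cite[Lemma~2.1]{IVHV}.

\begin{proof}[Proof of Theorem~\ref{thm:IXZ}]
Let $P_t=e^{-tL}$ and $\rho=e^{-t}$, where $t>0$. Then $P_tF(\omega)=\E F(\omega\zeta)$, where the $\zeta_i$ are independent signs of mean $\rho$ and the product is taken coordinatewise. The variables $\gamma_i=(\zeta_i-\rho)/\sqrt{1-\rho^2}$ are orthonormal.

Fix $\omega$ and $i$, and write $F(\omega\zeta)=\alpha+\beta\omega_i\zeta_i$, where $\alpha$ and $\beta$ depend only on the other coordinates. Then
\[
   D_iP_tF(\omega)=\rho\,\omega_i\E\beta,
   \qquad
   \E[\gamma_iF(\omega\zeta)]=\sqrt{1-\rho^2}\,\omega_i\E\beta.
\]
Since $|F|\le1$, Bessel's inequality gives
\[
   \sum_{i\in J}|D_iP_tF(\omega)|^2\le\frac{\rho^2}{1-\rho^2}=\frac1{e^{2t}-1}.
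\]
Now let $\divg V=LF$. Each $D_i$ is self-adjoint, so
\begin{align*}
   \Var(F)
   &=\int_0^\infty\E[LF\cdot P_tF]\dd t
    =2\int_0^\infty\E\sum_{i\in J}V_i\,D_iP_tF\dd t\\
   &\le2\,\E\|V\|_2\int_0^\infty\frac{\mathrm dt}{\sqrt{e^{2t}-1}}
    =\pi\,\E\|V\|_2.
\end{align*}
The theorem follows on minimizing over $V$.
\end{proof}

\end{document}
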